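\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Liu--Yang pinching theorem\\
for compact minimal submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\la_1\geq\la_2\geq\cdots$ be the eigenvalues of the fundamental matrix of a
compact minimal submanifold $M^n$ of a unit sphere. H.~Liu and L.~Yang proved
that great spheres, generalized Clifford tori and Veronese manifolds are the only
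such submanifolds with $\la_1+\cdots+\la_n+\la_2\leq n$. We give a short,
self-contained proof that uses neither the classification of parallel submanifolds
nor symmetric $R$-spaces. The maximum principle shows that the eigenspaces of
$\la_1$ form a parallel bundle. The equality case of an elementary commutator
inequality then shows that the corresponding shape operators fill either a line or
the whole space of traceless symmetric matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M^n$, $n\geq2$, be a compact connected manifold without boundary, minimally
immersed in the unit sphere $S^{n+m}$, with second fundamental form $B$.
J.~Simons \cite{S} found the first gap for $|B|^2$, and the submanifolds at the
end of his gap were determined by Chern--do Carmo--Kobayashi \cite{CDK} and
B.~Lawson \cite{L}. In codimension at least two, Li--Li \cite{LL} and Chen--Xu
\cite{CX} raised the pinching constant to $2n/3$.

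Z.~Lu \cite{Lu} unified these results by means of the \emph{fundamental matrix}
$S=(\tr(A^\alpha A^\beta))$, the Gram matrix of the shape operators in an
orthonormal normal frame. Write $\la_1\geq\cdots\geq\la_m\geq0$ for its
eigenvalues, and put $\la_\alpha=0$ for $\alpha>m$. Lu classified the submanifolds
with $|B|^2+\la_2\leq n$. H.~Liu and L.~Yang \cite{LY1,LY2} recently did the same
under the weaker hypothesis
\begin{equation}\label{P}
\sum_{\alpha=1}^{\min\{n,m\}}\la_\alpha+\la_2\leq n\qquad\text{on }M,
\end{equation}
which admits the Veronese manifolds of every dimension.

Their proof has three stages. In \cite{LY1}, a commutator inequality and an
integral formula show that equality holds in \eqref{P} unless $B\equiv0$. In
\cite{LY2}, approximation of $\la_1$ by the functions $(\tr S^p)^{1/p}$ leads to
$\nabla B\equiv0$. Finally, D.~Ferus' classification \cite{F} is applied, and the
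spectrum of $S$ is computed for all classical and exceptional irreducible symmetric
$R$-spaces and for their products.

In this paper we obtain the spectrum of $S$ directly from \eqref{P}, together with
the parallelism of $B$. Throughout, $\Sym_n^0$ is the space of traceless real
symmetric $n\times n$ matrices, and $N=\dim\Sym_n^0=(n-1)(n+2)/2$.

\begin{thm}\label{thm:parallel}
If \eqref{P} holds and $B\not\equiv0$, then $\nabla B\equiv0$, and one of the
following holds on all of $M$:
\begin{itemize}
\item[(a)] $\la_1=n$ and $\la_2=0$;
\item[(b)] $\la_1=\cdots=\la_N=\frac{n}{n+1}$ and $\la_{N+1}=0$.
\end{itemize}
\end{thm}

The main point is to work with the whole eigenspace $\E$ of $\la_1$, whatever its
dimension $r$. By the maximum principle, $\la_1$ is constant and $\E$ is parallel.
The Ricci equation then removes all other normal directions from Simons' identity.
What remains is a condition on the linear space $V=\{A^\nu:\nu\in\E\}$: if
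$r\geq2$, every unit element of $V$ is extremal for a commutator inequality. For
$r\geq n$ this makes $V$ invariant under rotations, so $V=\Sym_n^0$. For
$2\leq r<n$ it gives the shape operators a common null vector, which the Gauss
equation forbids.

Several ingredients come from earlier work. The commutator estimate and the
summation by parts in Section~\ref{sec:comm} are due to Liu and Yang \cite{LY1}.
We reprove the estimate by combining a device of Lu \cite[Lemmas 1 and 2]{Lu} (see
also \cite{GT}) with the classical bound for the Laplacian of a graph by its number
of vertices \cite{AM}. The constancy of $\la_1$ was proved in \cite{LY2} by another
method. Our proof that $\E$ is parallel, and our use of the Ricci equation, extend
the argument given for $r=1$ in \cite[Section 3.2]{LY2}; the same mechanism
underlies Hamilton's strong maximum principle \cite{H}. The use of the Gauss
equation on a parallel splitting goes back to \cite{CDK}. The new step is to reduce
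the classification, for every $r$, to the two equality statements of
Lemma~\ref{lem:comm}. Apart from the structure equations, the only results we quote
are Simons' identity and Calabi's maximum principle.

A linear differential equation along geodesics turns Theorem~\ref{thm:parallel}
into the theorem of Liu and Yang.

\begin{thm}[{\cite[Theorem 1.2]{LY2}}]\label{thm:main}
Let $M^n$, $n\geq2$, be a compact connected minimal submanifold of $S^{n+m}$
satisfying \eqref{P}. After an isometry of $S^{n+m}$, it coincides with one of the
following submanifolds of a great sphere:
\begin{itemize}
\item a great $n$-sphere, in which case $B\equiv0$;
\item a generalized Clifford torus, in which case $\la_1\equiv n$ and all other
eigenvalues vanish;
\item the Veronese $n$-manifold, in which case
$\la_1\equiv\cdots\equiv\la_N\equiv\frac n{n+1}$ and all other eigenvalues vanish.
\end{itemize}
\end{thm}

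For an immersion the statement refers to the image, of which $M$ is then a
Riemannian covering.

\section{Preliminaries}

\subsection{Notation and Simons' identity}

We write $\nabla$ for all induced connections, $\Delta=\tr\nabla^2$, and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Orthonormal tangent and normal bases
are denoted by $\{e_i\}$ and $\{\nu_\alpha\}$. The shape operators are given by
$\lan A^\nu X,Y\ran=\lan B(X,Y),\nu\ran$, and
$A^\alpha=A^{\nu_\alpha}=(h^\alpha_{ij})$ lies in $\Sym_n^0$ by minimality.
Matrices carry the inner product $\lan A,C\ran=\tr(AC^T)$. We regard $S$ as the
endomorphism of the normal bundle with $\lan S\nu,\mu\ran=\lan A^\nu,A^\mu\ran$, and
we let $\E_x$ be its $\la_1$-eigenspace at $x$.

The equations of Gauss and Ricci are
\begin{align}
R(X,Y)Z&=\lan Y,Z\ran X-\lan X,Z\ran Y+A^{B(Y,Z)}X-A^{B(X,Z)}Y,\label{gauss}\\
\lan R(X,Y)\nu,\mu\ran&=\lan[A^\nu,A^\mu]X,Y\ran.\label{ricci}
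\end{align}
Simons' identity (\cite{S}; in this form, \cite[Section 5]{Lu}) states that the
$\nu$-component of $\Delta B$ is
\[
nA^\nu-\sum_\beta\lan A^\nu,A^\beta\ran A^\beta
-\sum_\beta[A^\beta,[A^\beta,A^\nu]].
\]
Since $S_{\alpha\beta}=\sum_{i,j}h^\alpha_{ij}h^\beta_{ij}$, the product rule gives,
for every unit vector $\nu\in\E_x$,
\begin{equation}\label{simons}
\tfrac12\lan(\Delta S)\nu,\nu\ran=|\lan\nabla B,\nu\ran|^2+Q(\nu),\qquad
Q(\nu):=n\la_1-\la_1^2-\sum_\beta\|[A^\nu,A^\beta]\|^2.
\end{equation}
Here $\lan\nabla B,\nu\ran$ is the $\nu$-component of the tensor $\nabla B$.

We use the strong maximum principle in the following form.

\begin{lem}[Calabi \cite{C}]\label{lem:calabi}
Let $u$ be a continuous function on a connected Riemannian manifold. Suppose that
near each point $x$ there is a smooth function $\varphi\leq u$ with
$\varphi(x)=u(x)$ and $\Delta\varphi(x)\geq0$. If $u$ attains its maximum, then $u$
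is constant.
\end{lem}

\subsection{A commutator inequality and its equality cases}\label{sec:comm}

For a subspace $V\subset\Sym_n^0$ with orthonormal basis $C_1,\ldots,C_k$, put
\[
\rho_V(A)=\sum_{\beta=1}^k\|[A,C_\beta]\|^2.
\]
This does not depend on the basis.

\begin{lem}\label{lem:comm}
Let $\dim V=k\geq1$. Then $\rho_V(A)\leq\min\{k,n\}$ for every unit $A\in V$.
Moreover:
\begin{itemize}
\item[(i)] if $\rho_V(A)=n$ for every unit $A\in V$, then $V=\Sym_n^0$;
\item[(ii)] if $\rho_V(A)=k<n$ for some unit $A\in V$, then the elements of $V$ have
a common nonzero null vector.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $C_1=A=\diag(a_1,\ldots,a_n)$. Let $E_{ij}$ be the matrix units.
For $i\neq j$ put
\[
F_{ij}=\frac{E_{ij}+E_{ji}}{\sqrt2},\qquad d_{ij}=(a_i-a_j)^2,\qquad
w_{ij}=\sum_{\beta=2}^k\lan C_\beta,F_{ij}\ran^2.
\]
The $(i,j)$ entry of $[A,C]$ is $(a_i-a_j)c_{ij}$, and the $F_{ij}$ with $i<j$ are
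orthonormal. With Bessel's inequality, this gives
\begin{equation}\label{weights}
\rho_V(A)=\sum_{i<j}w_{ij}d_{ij},\qquad 0\leq w_{ij}\leq1,\qquad
\sum_{i<j}w_{ij}\leq k-1.
\end{equation}
For every $I\subset\{1,\ldots,n\}$ we also have
\begin{equation}\label{lagrange}
\sum_{i,j\in I,\ i<j}d_{ij}=|I|\sum_{i\in I}a_i^2-\Big(\sum_{i\in I}a_i\Big)^2.
\end{equation}

\emph{The bound $n$.} By \eqref{lagrange}, $\sum_{i<j}d_{ij}=n$, so
$\rho_V(A)\leq n$. If equality holds, then $w_{ij}=1$, and hence $F_{ij}\in V$,
whenever $a_i\neq a_j$. Since $[E_{ij}-E_{ji},A]=\sqrt2(a_j-a_i)F_{ij}$, it follows
that $[\Omega,A]\in V$ for every skew-symmetric $\Omega$. Under the hypothesis of
(i), $V$ is therefore invariant under conjugation by $SO(n)$, and it contains some
$F_{ij}$. The conjugates of $F_{ij}$ include all $F_{pq}$ and all
$(E_{pp}-E_{qq})/\sqrt2$, and these span $\Sym_n^0$. This proves (i).

\emph{The bound $k$.} Let $G$ be the graph on $\{1,\ldots,n\}$ whose edges are the
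pairs with $d_{ij}>1$, and let $l$ be its number of edges. Each connected component
$I$ of $G$ has at most $l+1$ vertices. Applying \eqref{lagrange} to the components,
we get
\begin{equation}\label{graph}
\sum_{\{i,j\}\in G}d_{ij}\leq\sum_I|I|\sum_{i\in I}a_i^2\leq l+1.
\end{equation}
Hence, by \eqref{weights},
\begin{equation}\label{boundk}
\rho_V(A)=\sum_{i<j}w_{ij}+\sum_{i<j}w_{ij}(d_{ij}-1)
\leq(k-1)+\sum_{\{i,j\}\in G}(d_{ij}-1)\leq k.
\end{equation}

Suppose that $\rho_V(A)=k<n$. Equality in \eqref{boundk} forces
$\sum_{i<j}w_{ij}=k-1$, so $C_2,\ldots,C_k$ have zero diagonal. It also forces
$w_{ij}=0$ when $d_{ij}<1$, and $w_{ij}=1$ on the edges of $G$. In particular,
$l+1\leq k<n$. Finally, equality holds throughout \eqref{graph}. Thus $l\geq1$, and
$a_j=0$ on every component with fewer than $l+1$ vertices. Such a component exists,
because $l+1<n$ and a component with $l+1$ vertices contains all the edges.

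Fix $j$ with $a_j=0$. For every $i\neq j$ we have $d_{ij}=a_i^2<1$, since $A$ is
traceless of norm one, and so $w_{ij}=0$. The $j$-th column of every $C_\beta$
therefore vanishes, which proves (ii).
\end{proof}

\begin{cor}\label{cor:Q}
If \eqref{P} holds, then $Q(\nu)\geq0$ for every unit vector $\nu\in\E_x$.
\end{cor}

\begin{proof}
We may assume that $\la_1>0$. Choose an orthonormal basis with $\nu_1=\nu$ and
$S\nu_\beta=\la_\beta\nu_\beta$, and let $q$ be the rank of $S$. The matrices
$C_\beta=A^\beta/\sqrt{\la_\beta}$, $\beta\leq q$, are orthonormal. Let $V_k$ be the
span of the first $k$ of them. Summation by parts and Lemma~\ref{lem:comm} give
\begin{align*}
\frac1{\la_1}\sum_\beta\|[A^\nu,A^\beta]\|^2
&=\sum_{\beta=2}^q\la_\beta\|[C_1,C_\beta]\|^2
=\sum_{k=2}^q(\la_k-\la_{k+1})\,\rho_{V_k}(C_1)\\
&\leq\sum_{k\geq2}(\la_k-\la_{k+1})\min\{k,n\}
=\la_2+\sum_{k=2}^n\la_k\leq n-\la_1.\qedhere
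\end{align*}
\end{proof}

\subsection{Examples: generalized Clifford tori and Veronese manifolds}
\label{sec:examples}

For $1\leq p\leq n-1$, the \emph{generalized Clifford torus}
$S^p(\sqrt{p/n})\times S^{n-p}(\sqrt{(n-p)/n})\subset S^{n+1}$ has, for a suitable
unit normal, the shape operator
\begin{equation}\label{clifford}
\diag\Big(\sqrt{\tfrac{n-p}{p}}\,I_p,\ -\sqrt{\tfrac{p}{n-p}}\,I_{n-p}\Big).
\end{equation}
It is minimal, with $\la_1=n$ and $\la_2=0$.

The \emph{Veronese $n$-manifold} is the image of $S^n$ in the unit sphere $S^{n+N}$
of $\Sym_{n+1}^0$ under
\[
\psi(x)=c\Big(xx^T-\frac1{n+1}I_{n+1}\Big),\qquad c=\sqrt{\frac{n+1}n}.
\]
For $X\perp x$ we have $d\psi(X)=c(Xx^T+xX^T)$, so the induced metric is $2c^2$
times the round one. The normal space in the sphere is
$\{C\in\Sym_{n+1}^0:Cx=0\}$. Along the great circle through $x$ with velocity $X$,
such a $C$ satisfies $\lan\psi'',C\ran=2c\lan CX,X\ran$. Hence
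$A^C=c^{-1}C|_{x^\perp}$. Thus the immersion is minimal, and $C\mapsto A^C$ is
$\sqrt{n/(n+1)}$ times a linear isometry of the normal space onto $\Sym_n^0$. In
particular, $\la_1=\cdots=\la_N=n/(n+1)$.

Both examples satisfy \eqref{P} with equality, also after inclusion in a larger
sphere.

\section{Proof of Theorem \ref{thm:parallel}}

In this section we assume that \eqref{P} holds and that $B\not\equiv0$.

\subsection{Constancy of the largest eigenvalue}

\begin{lem}\label{lem:constant}
The function $\la_1$ is a constant $\la>0$.
\end{lem}

\begin{proof}
Given $x\in M$, extend a unit vector $\nu\in\E_x$ to a neighborhood of $x$ by
parallel transport along the geodesics issuing from $x$. The smooth function
$\varphi=\lan S\nu,\nu\ran$ satisfies $\varphi\leq\la_1$, with equality at $x$.
Differentiating twice along these geodesics, we find
$\Delta\varphi(x)=\lan(\Delta S)\nu,\nu\ran(x)$. This is nonnegative by
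\eqref{simons} and Corollary~\ref{cor:Q}. Since $\la_1$ is continuous and $M$ is
compact, Lemma~\ref{lem:calabi} shows that $\la_1$ is constant. It is positive
because $B\not\equiv0$.
\end{proof}

\subsection{Parallelism of the top eigenbundle}

The endomorphism $W=\la\,\mathrm{Id}-S$ is smooth and nonnegative, and its kernel is
$\E$. Let $U$ be the set of points near which $W$ has constant rank. It is open and
dense, because the rank is lower semicontinuous. Over each component of $U$, $\E$ is
a smooth subbundle of the normal bundle.

\begin{lem}\label{lem:bundle}
Over $U$, the bundle $\E$ is parallel, and every unit vector $\nu\in\E$ satisfies
$\lan\nabla B,\nu\ran=0$ and $Q(\nu)=0$.
\end{lem}

\begin{proof}
Let $\nu$ be a local unit section of $\E$. From $W\nu=0$ we get
$(\nabla_XW)\nu=-W\nabla_X\nu$. As $W$ and $\nabla_XW$ are self-adjoint,
\[
0=\lan\Delta(W\nu),\nu\ran
=-\lan(\Delta S)\nu,\nu\ran-2\sum_i\lan W\nabla_{e_i}\nu,\nabla_{e_i}\nu\ran.
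\]
By \eqref{simons}, this says that
\[
|\lan\nabla B,\nu\ran|^2+Q(\nu)+\sum_i\lan W\nabla_{e_i}\nu,\nabla_{e_i}\nu\ran=0.
\]
All terms are nonnegative, so all of them vanish. Since $W\geq0$, the vanishing of
the last sum means that $\nabla_{e_i}\nu\in\ker W=\E$ for every $i$.
\end{proof}

\subsection{The spectrum and parallelism of the second fundamental form}

Fix $x\in U$, and put $r=\dim\E_x$ and $V=\{A^\nu:\nu\in\E_x\}\subset\Sym_n^0$. The
map $\nu\mapsto A^\nu/\sqrt\la$ is an isometry of $\E_x$ onto $V$. Since $\E$ is
parallel, the normal curvature preserves $\E_x$. By \eqref{ricci},
$[A^\nu,A^\mu]=0$ for $\nu\in\E_x$ and $\mu\perp\E_x$. The equation $Q(\nu)=0$
therefore reads
\begin{equation}\label{key}
n=\la\big(1+\rho_V(A)\big)\qquad\text{for every unit }A\in V.
\end{equation}
If $r\geq2$, then $\la_2=\la$, and Lemma~\ref{lem:comm} and \eqref{P} give
\begin{equation}\label{chain}
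n=\la\big(1+\rho_V(A)\big)\leq\la\big(1+\min\{r,n\}\big)
\leq\la_2+\sum_{\alpha=1}^n\la_\alpha\leq n,
\end{equation}
so equality holds throughout. There are three cases.

\smallskip
\emph{Case 1: $r=1$.} Here $\rho_V(A)=0$. Thus $\la=n$ by \eqref{key}, and $\la_2=0$
by \eqref{P}. This is (a) at $x$.

\smallskip
\emph{Case 2: $r\geq n$.} By \eqref{chain}, $\la=n/(n+1)$ and $\rho_V(A)=n$ for every
unit $A\in V$. Lemma~\ref{lem:comm}(i) gives $V=\Sym_n^0$, so $r=N$. If
$\mu\perp\E_x$, then $A^\mu$ is orthogonal to $V$ and hence zero. This is (b) at $x$.

\smallskip
\emph{Case 3: $2\leq r<n$.} By \eqref{chain}, $\la_{r+1}=0$ and $\rho_V(A)=r$. All
shape operators at $x$ thus lie in $V$, and Lemma~\ref{lem:comm}(ii) provides a unit
vector $Z\in T_xM$ with $B(Z,\cdot)=0$.

\smallskip
In each case $\la_{r+1}=0$, so $B$ takes values in $\E$ over $U$. Since $\E$ is
parallel, $\nabla B$ also takes values in $\E$. But $\nabla B$ is orthogonal to $\E$
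by Lemma~\ref{lem:bundle}. Hence $\nabla B=0$ on $U$, and by continuity on $M$.

It remains to exclude Case 3. The endomorphism $P=\sum_\alpha(A^\alpha)^2$ of $TM$ is
now parallel, so it commutes with every $R(X,Y)$. We have $PZ=0$, and \eqref{gauss}
gives $R(X,Z)Z=X$ for $X\perp Z$. For such $X$,
\[
PX=PR(X,Z)Z=R(X,Z)PZ=0.
\]
Thus $P=0$ at $x$, which contradicts $\tr P=|B|^2\geq\la>0$.

So (a) or (b) holds at $x$. As $S$ is parallel, its eigenvalues are constant on $M$,
and Theorem~\ref{thm:parallel} follows.\qed

\section{Minimal parallel submanifolds and the proof of Theorem \ref{thm:main}}

\subsection{Uniqueness of parallel submanifolds}

The next lemma is well known; compare Str\"ubing \cite{St}.

\begin{lem}\label{lem:unique}
Let $f:M^n\to S^{n+m}$ be an isometric immersion of a complete connected manifold
with $\nabla B\equiv0$. Up to an isometry of $S^{n+m}$, the image $f(M)$ is
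determined by the components $h^\alpha_{ij}$ of $B$ in orthonormal bases $\{e_i\}$,
$\{\nu_\alpha\}$ at a single point $x$.
\end{lem}

\begin{proof}
After an orthogonal transformation, $(f(x),e_i,\nu_\alpha)$ is the standard basis of
$\R^{n+m+1}$. Given $v\in\R^n$, parallel transport the $e_i$ and $\nu_\alpha$ along
the geodesic $t\mapsto\exp_x(t\sum_iv_ie_i)$. The $h^\alpha_{ij}$ remain constant,
and the formulas of Gauss and Weingarten become
\[
f'=\sum_iv_ie_i,\qquad
e_i'=-v_if+\sum_{j,\alpha}v_jh^\alpha_{ij}\nu_\alpha,\qquad
\nu_\alpha'=-\sum_{i,j}v_jh^\alpha_{ij}e_i.
\]
This linear system depends only on $v$ and the numbers $h^\alpha_{ij}$. Hence these
numbers determine $f\circ\exp_x$, and $\exp_x$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $B\equiv0$, Lemma~\ref{lem:unique} shows that $M$ is a great sphere. Otherwise
Theorem~\ref{thm:parallel} applies to $M$. It also applies to the examples of
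Section~\ref{sec:examples}, so they too have parallel second fundamental form. By
Lemma~\ref{lem:unique}, it suffices to match $B$ with the second fundamental form of
one of the examples at one point.

In case (a), $\E$ is a parallel line bundle, and $A^\mu=0$ for $\mu\perp\E$. A local
unit section $\nu$ of $\E$ is parallel, so $A^\nu$ is parallel and commutes with the
curvature. Choose the $e_i$ with $A^\nu e_i=a_ie_i$. Then $R(e_i,e_j)e_j$ lies in the
$a_j$-eigenspace, and \eqref{gauss} gives
\[
1+a_ia_j=\lan R(e_i,e_j)e_j,e_i\ran=0\qquad\text{whenever }a_i\neq a_j.
\]
Being traceless and nonzero, $A^\nu$ therefore has exactly two eigenvalues, $a>0$ and
$-1/a$. If $a$ has multiplicity $p$, then $pa=(n-p)/a$. So $A^\nu$ has the form
\eqref{clifford}, and $M$ is a generalized Clifford torus.

In case (b) we have $m\geq N$. The map $\nu\mapsto A^\nu$ vanishes on $\E_x^\perp$,
and on $\E_x$ it is $\sqrt{n/(n+1)}$ times a linear isometry onto $\Sym_n^0$. Fix an
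orthonormal basis $C_1,\ldots,C_N$ of $\Sym_n^0$. We can then choose the normal basis
at $x$ so that
\[
A^\alpha=\sqrt{\frac n{n+1}}\;C_\alpha\quad(\alpha\leq N),\qquad
A^\alpha=0\quad(\alpha>N).
\]
By Section~\ref{sec:examples}, the same choice is possible for the Veronese manifold
in $S^{n+N}\subset S^{n+m}$. Hence $M$ is congruent to it.

In both cases the eigenvalues are those given by Theorem~\ref{thm:parallel}.\qed

\end{document}
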